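\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\roundup}[1]{\left\lceil #1 \right\rceil}
\newcommand{\rounddown}[1]{\left\lfloor #1 \right\rfloor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{ques*}{Question}
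\numberwithin{equation}{section}

\begin{document}

\title[Noether inequality for irregular threefolds]{The exact range of the Noether inequality for irregular threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth irregular complex $3$-fold $X$ of general type with $p_g(X)\ge 3$ satisfies
$$\vol(X)\ge \frac12\roundup{\frac83\,p_g(X)},$$
and that this bound is attained for every value of $p_g(X)\ge 3$. In particular, the inequality $\vol(X)\ge\frac43p_g(X)$ of Hu and Zhang holds in this range, and we determine when it is an equality. We also construct irregular $3$-folds with $(p_g,\vol)=(1,1)$ and $(2,\frac52)$, so the inequality fails for both remaining positive values of $p_g$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work with projective varieties over $\CC$.

\subsection{Background}
Noether's inequality $\vol(S)\ge 2p_g(S)-4$ for surfaces of general type improves in the presence of holomorphic $1$-forms: by Debarre \cite{Deb}, $\vol(S)\ge 2p_g(S)$ for every irregular $S$.

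In dimension three, the Noether inequality is $\vol(X)\ge\frac43p_g(X)-\frac{10}{3}$. It is sharp by Kobayashi's examples \cite{Kob}. J.~Chen, M.~Chen and C.~Jiang \cite{CCJ} proved it outside a bounded range of $p_g$, and M.~Chen, Y.~Hu and C.~Jiang \cite{CHJ} settled the last cases. Refinements depending on $p_g$ modulo $3$ appear in \cite{HZ3}.

For irregular $3$-folds of general type, Hu and Zhang first proved the Noether--Severi inequality $\vol(X)\ge\frac43\chi(\omega_X)$ and classified the equality case \cite{HZ2}. In \cite{HZ} they obtained the analogue of Debarre's inequality,
\begin{equation}\label{eq:HZ}
\vol(X)\ge\frac43\,p_g(X),
\end{equation}
provided that $p_g(X)\ge16$, or $q(X)\ge2$, or $X$ has a Gorenstein minimal model. They also described the equality case for $p_g(X)\ge 16$. This leaves open the non-Gorenstein $3$-folds with $q=1$ and $p_g\le15$.

\begin{ques*}
Does \eqref{eq:HZ} hold for all irregular $3$-folds of general type? If not, for which values of $p_g$ does it hold?
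\end{ques*}

\subsection{Main results}
We answer this question completely. For a positive integer $p$, set
$$
v(p)=\frac12\roundup{\frac{8p}{3}}.
$$
Thus $v(p)-\frac43p$ equals $0$, $\frac16$ or $\frac13$ according as $p\equiv0$, $1$ or $2 \pmod 3$.

\begin{theorem}\label{thm:main1}
Let $X$ be a smooth irregular $3$-fold of general type with $p_g(X)\ge3$. Then
$$
\vol(X)\ge v(p_g(X))\ge\frac43\,p_g(X).
$$
For every $p\ge3$ there is such an $X$ with $p_g(X)=p$ and $\vol(X)=v(p)$.
\end{theorem}

The hypothesis on $p_g$ cannot be weakened.

\begin{theorem}\label{thm:main2}
There are smooth $3$-folds $X_1$ and $X_2$ of general type with $q=1$ such that
$$
p_g(X_1)=1,\quad \vol(X_1)=1,\qquad p_g(X_2)=2,\quad \vol(X_2)=\frac52 .
$$
Both violate \eqref{eq:HZ}.
\end{theorem}

The description of the equality case in \cite[Theorem 1.2]{HZ} also extends to the whole range.

\begin{theorem}\label{thm:main3}
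Let $X$ be a smooth irregular $3$-fold of general type with $p_g(X)\ge3$ and $\vol(X)=\frac43p_g(X)$. Then $q(X)=1$, $h^2(X,\CO_X)=0$ and $\vol(X)=\frac43\chi(\omega_X)$. Hence $X$ is one of the $3$-folds classified in \cite[Theorem 1.3]{HZ2}.
\end{theorem}

We do not determine the smallest volumes for $p_g=1$ and $p_g=2$. They are at most $1$ and $\frac52$ by Theorem \ref{thm:main2}, and at least $\frac38$ by \cite[Theorem 4.4]{Jia}.

\subsection{Sketch of the proof}
The essential case is $q(X)=1$. Let $f\colon X\to B$ be the Albanese fibration and $F$ a general fibre. As in \cite{HZ}, we use the positivity of the bundles $f_*\CO_X(mK_X)$ to find $c>0$ such that $K_X-cF$ is nef.

\textbf{Case 1}: $F$ is a $(1,2)$-surface. The difficulty arises when $f_*\omega_X$ has a trivial summand. In \cite{HZ} the nef threshold $c$ is bounded using the log canonical threshold $\frac1{10}$, which leads to the condition $p_g\ge 16$. We show instead that if $c<1$, then $c$ is computed by a section of $f$. The vanishing theorem and the integrality of degrees on this section then force $c\ge1$. We combine this with the inequality $K_X^3\ge\frac43(p_g-1+c)$.

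\textbf{Case 2}: $F$ is not a $(1,2)$-surface. We follow the division of \cite{HZ} by the dimension of the canonical image, and sharpen the estimates using the holomorphic $2$-forms on $X$ and Xiao's method \cite{Xiao}. Fibrations in $(2,3)$-surfaces with $p_g(X)=3$ are a borderline case and are treated separately.

The $3$-folds in Theorem \ref{thm:main2} are total spaces of families of surfaces that vary while their holomorphic $2$-forms have constant periods.

\subsection{Notation and conventions}
An \emph{$(a,b)$-surface} is a surface of general type with canonical singularities, volume $a$ and geometric genus $b$. In Sections \ref{sec:prelim}--\ref{sec:rest}, $X$ is the \emph{canonical model} of an irregular $3$-fold of general type. So $K_X$ is ample and the volume is $K_X^3$. We write $p=p_g(X)$ and $P_2=h^0(X,2K_X)$.

We let $\pi\colon X'\to X$ be a resolution, replaced by a higher one when needed, and put $L=\pi^*K_X$. If $f\colon X\to B$ is a fibration over a curve with general fibre $F$, we write $f'=f\circ\pi$, denote a general fibre of $f'$ by $F'$, and put
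$$
\CR_m=f_*\CO_X(mK_X)=f'_*\CO_{X'}(mK_{X'}),\qquad \delta=\deg\CR_1 .
$$

\section{Preliminaries}\label{sec:prelim}

\subsection{Known inequalities}
We use the following facts about surfaces.
\begin{itemize}
\item[(S1)] A minimal surface $S$ of general type has $K_S^2\ge2p_g(S)-4$. If $S$ is irregular, then $K_S^2\ge2p_g(S)$ \cite[Th\'eor\`eme 6.1]{Deb}.
\item[(S2)] A relatively minimal fibration $h\colon S\to T$ of genus $g\ge2$ has $K_{S/T}^2\ge(4-\frac4g)\deg h_*\omega_{S/T}$. The coefficient can be replaced by $4$ if $q(S)>g(T)$ \cite[Theorem 2, Corollary 1]{Xiao}. For $T$ elliptic, $\deg h_*\omega_{S/T}=\chi(\CO_S)$.
\item[(S3)] A minimal surface $S$ of general type and maximal Albanese dimension has $K_S^2\ge4\chi(\CO_S)$ \cite{Par}. If equality holds, its canonical model is a double cover of its Albanese surface, branched along an ample divisor with negligible singularities \cite{BPS,LZ}.
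\end{itemize}

\begin{theorem}\label{thm:known}
Suppose that the general Albanese fibre of $X$ is not a $(1,2)$-surface.
\begin{itemize}
\item[(1)] If $q(X)=1$, then $K_X^3\ge2\delta$ for the Albanese fibration \cite[Theorem 1.6]{HZ1}.
\item[(2)] Let $q(X)\ge2$. If $p\ge4$, then $K_X^3\ge2p$. If $p=3$, then $K_X^3\ge4$, with equality only if $q(X)=2$ and $X$ has Albanese dimension two \cite[Theorem 3.1]{HZ}.
\item[(3)] If $X$ has Albanese dimension two, then $K_X^3\ge4\chi(\omega_X)$ \cite[Corollary 1.9]{HZ1}. If moreover $p=3$ and the canonical image is a curve, then $K_X^3\ge\frac{16}3$ \cite[Proposition 3.11]{HZ}.
\end{itemize}
\end{theorem}

\subsection{Surfaces in $3$-folds}
We need the following consequence of Kawamata's extension theorem.

\begin{lemma}[{\cite[Corollary 2.3]{CCJ}}]\label{lem:ext}
Let $S\subset X'$ be a smooth surface of general type which is a semi-ample divisor, and let $\sigma\colon S\to S_0$ be the contraction to its minimal model. If $\lambda L-S$ is $\QQ$-effective for a rational number $\lambda>0$, then so is $(1+\lambda)L|_S-\sigma^*K_{S_0}$.
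\end{lemma}

For $p\ge2$, write $L=M+Z$, where $|M|$ is the movable part of $|K_{X'}|$, assumed free, and $Z\ge0$. Let $\Sigma$ be the canonical image, and let $\psi\colon X'\to\Sigma'$ be the Stein factorization of the canonical map. If $\dim\Sigma=2$, we pass to birational models so that $\Sigma'$ is smooth, and write $H'\subset\Sigma'$ for the pull-back of a general hyperplane.

\begin{lemma}\label{lem:S}
Suppose that $\dim\Sigma\ge2$. Let $S\in|M|$ be general, with minimal model $S_0$.
\begin{itemize}
\item[(1)] $h^0(X',2M)\ge4p-6$ if $\dim\Sigma=3$, and $h^0(X',2M)\ge3p-3$ if $\dim\Sigma=2$.
\item[(2)] If $\dim\Sigma=3$, or if $\dim\Sigma=2$ and $H'$ is rational, then $\chi(\CO_S)\ge h^0(X',2M)-\chi(\omega_X)$.
\item[(3)] $4K_X^3\ge K_{S_0}^2$. If equality holds, then $|K_X|$ has no fixed component and $\chi(\CO_S)=P_2-\chi(\omega_X)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) is \cite[Lemma 2.2]{HZ}.

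For (2), we have $\chi(\CO_S)+\chi(\omega_X)=\chi(K_{X'}+S)$. If $\dim\Sigma=3$, this equals $h^0(K_{X'}+S)$ by vanishing. If $\dim\Sigma=2$, it equals $h^0(K_{X'}+S)-h^0(K_{\Sigma'}+H')$ by Koll\'ar's theorems, as in \cite[Lemma 3.7]{HZ}. The last term is zero because $(K_{\Sigma'}+H')\cdot H'<0$. Finally, $K_{X'}+S\ge 2M$.

For (3), Lemma \ref{lem:ext} gives $4K_X^3\ge4L^2\cdot S\ge K_{S_0}^2$. Suppose that equality holds. Then $L^2\cdot Z=0$, so $Z$ is exceptional and $\bar S=\pi(S)\in|K_X|$. On the minimal resolution of the normalization of $\bar S$, adjunction gives $2K_X|_{\bar S}\equiv\sigma^*K_{S_0}+\Theta$. Here $\Theta\ge0$ contains the different. The nef and big divisors $2K_X|_{\bar S}$ and $\sigma^*K_{S_0}$ have the same square, so both are orthogonal to $\Theta$. Hence $\Theta=0$ by the Hodge index theorem. Since $\bar S$ is Cohen--Macaulay \cite[Corollary 5.25]{KM}, it is normal, and it has Du Val singularities. The sequence $0\to\omega_X\to\CO_X(2K_X)\to\omega_{\bar S}\to0$ and the vanishing theorem give the formula.
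\end{proof}

\begin{lemma}\label{lem:surface}
Let $S$ be a smooth surface with a fibration over an elliptic curve that has a section, and let $C$ be a general fibre. Let $A$ be a nef $\mathbb R$-divisor with $A\cdot C=1$. Then
$$A\cdot K_S\ge-A^2.$$
If equality holds and $A$ is positive on all $(-1)$-curves, then all fibres are smooth.
\end{lemma}

\begin{proof}
Suppose that $g(C)=0$. Contract $S$ to a $\PP^1$-bundle and write $A=A_0-\sum m_iE_i$, where $A_0$ is a pull-back and the $E_i$ are the total transforms of the exceptional curves. Each $E_i$ is contained in a fibre, so $0\le m_i\le1$. On the $\PP^1$-bundle we have $A_0\cdot K=-A_0^2$. Hence
$$A\cdot K_S+A^2=\sum m_i(1-m_i)\ge0.$$
A reducible fibre contains either two $(-1)$-curves or a multiple one. So it contains a $(-1)$-curve $E$ with $A\cdot E\le\frac12$. Contracting $E$ first, we get a strict inequality if $A\cdot E>0$.

If $g(C)\ge1$, then $K_S$ is pseudo-effective and the inequality is clear. Equality means $A\cdot K_S=A^2=0$. Under the positivity assumption $S$ is then minimal, and $K_S$ is numerically a multiple of $A$ by the Hodge index theorem. Thus $K_S^2=0$, and $K_S\equiv0$ if $g(C)=1$. It follows, using (S2) when $g(C)\ge2$, that $\chi(\CO_S)=0$. So the topological Euler number of $S$ is zero. There are no multiple fibres, hence all fibres are smooth.
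\end{proof}

\subsection{$3$-folds over elliptic curves}
A vector bundle on an elliptic curve $B$ is a direct sum of semistable bundles. It is ample if and only if its minimal slope $\mu_{\min}$ is positive, if and only if all its twists by $\Pic^0(B)$ have $H^1=0$. In that case $h^0$ equals the degree. In particular, an ample bundle that is generically generated by global sections has $\mu_{\min}\ge1$.

Let $q(X)=1$ and let $f\colon X\to B$ be the Albanese fibration. Since $\CR_1$ is nef \cite{Fuj}, we have $\CR_1=\CA\oplus\CU$, where $\CA$ is ample of degree $\delta$ (or zero) and $\CU$ is semistable of degree zero. Put $k=h^0(\CU)=h^1(\CR_1)$. Then $\CO_B^{\oplus k}$ is a subbundle of $\CU$, and
$$p=\delta+k.$$

\begin{lemma}\label{lem:elliptic}
In this setting the following hold.
\begin{itemize}
\item[(1)] If $K_X-cF$ is nef and big, $m\ge1$ and $mc\in\ZZ$, then $\mu_{\min}(\CR_{m+1})>mc$. In particular, $\CR_m$ is ample for $m\ge2$.
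\item[(2)] Let $0\ne\CE\subset\CR_m$, and let $\CO_{X'}(M_\CE)$ be the image of $f'^*\CE\to\CO_{X'}(mK_{X'})$, assumed invertible. Then $M_\CE\le mL$, and $M_\CE-\mu_{\min}(\CE)F'$ is nef. If $|mK_F|$ is free, then $mK_X-\mu_{\min}(\CR_m)F$ is nef.
\item[(3)] There is a $k$-dimensional space of holomorphic $2$-forms on $X'$ which restricts injectively to $F'$. In particular, $\chi(\omega_X)\le\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), the Kawamata--Viehweg vanishing theorem gives $H^1(B,\CR_{m+1}(-Q))=0$ for every divisor $Q$ of degree $mc$. Part (2) follows from \cite[Corollary 3.5]{Miy}; see \cite[Lemma 2.4]{HZ}.

For (3), $H^2(X',\CO_{X'})$ surjects onto $H^0(B,R^2f'_*\CO_{X'})=H^0(B,\CR_1^\vee)$. This space has dimension $k$, and its nonzero sections vanish nowhere. So the restriction to $H^2(F',\CO_{F'})$ has rank $k$, and we take complex conjugates. Finally, $\chi(\omega_X)=p-h^2(\CO_X)\le p-k$.
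\end{proof}

\section{Irregular $3$-folds fibred by $(1,2)$-surfaces}\label{sec:12}

In this section the general fibre $F$ of the Albanese fibration $f\colon X\to B$ is a $(1,2)$-surface. We prove the following.

\begin{theorem}\label{thm:12}
If $p\ge3$, then $K_X^3\ge v(p)$. If moreover $K_X^3=\frac43p$, then $q(X)=1$ and $h^2(X,\CO_X)=0$.
\end{theorem}

\subsection{General settings}
By \cite{Hor}, for any basis $x_0,x_1$ of $H^0(F,K_F)$ we can write
$$
F=\{z^2=\varphi(x_0,x_1,y)\}\subset\PP(1,1,2,5),
$$
with $\varphi$ monic of degree five in $y$. The canonical curve $C_0=\{x_0=0\}$ has affine equation $z^2=\varphi(0,1,y)$. It is integral, it has $K_F\cdot C_0=1$, and it is smooth at the base point of $|K_F|$. These base points form a section $\Gamma$ of $f$. Since $q(F)=0$ and $R^1f_*\CO_X$ is locally free, we have $R^1f_*\CO_X=0$ and $h^2(\CO_X)=h^1(\CR_1)$.

Let $\CL\subset\CR_1$ be a line subbundle of degree $a$. It gives a section $x_0$ of $K_X-f^*\CL$, with divisor
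$$D=G+D_v\equiv K_X-aF.$$
Here $G$ is prime with general fibre $C_0$, and $D_v\ge0$ is vertical. Let $S$ be the minimal resolution of the normalization of $G$. Let $C$ be a general fibre of $S\to B$, let $N$ be the pull-back of $K_X$ to $S$, and regard $\Gamma$ as a section of $S$. Then $N\cdot C=1$ and
\begin{equation}\label{eq:vol}
K_X^3=a+N^2+K_X^2\cdot D_v .
\end{equation}
Adjunction for $K_X+D$ gives
\begin{equation}\label{eq:adj}
2N-aC\equiv K_S+\Theta ,
\end{equation}
where $\Theta\ge0$ restricts on $C$ to the conductor of $C_0$. In particular, $\Gamma$ is not a component of $\Theta$. Restricting local generators $x_1$ of $\CR_1/\CL$ to $S$, we get
\begin{equation}\label{eq:N}
N\equiv\Gamma+V+(\delta-a)C,
\end{equation}
where $V\ge0$ is a vertical $\QQ$-divisor. Finally, let $\CW$ be the quotient of $\CR_2$ by the saturation of $\CL\otimes\CR_1$. It has rank two, and its general fibre is spanned by $x_1^2$ and $y$.

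The first inequality below is a variant of \cite[Proposition 2.5]{HZ2}.

\begin{lemma}\label{lem:three}
\begin{itemize}
\item[(1)] If $V$ contains $\nu\ge0$ times a fibre, then $K_X^3\ge\frac43(\delta+\nu)+\frac23(g(B)-1)$.
\item[(2)] If $g(B)=1$, then $K_X^3\ge a+\frac12\deg\CW$.
\item[(3)] If $g(B)=1$ and $K_X-cF$ is nef, then $3(N-cC)^2\ge a-2c$ and $K_X^3\ge\frac43(a+c)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Intersecting \eqref{eq:adj} and \eqref{eq:N} with $\Gamma$ gives
$$2N\cdot\Gamma-a\ge2g(B)-2-\Gamma^2,\qquad N\cdot\Gamma\ge\Gamma^2+\nu+\delta-a.$$
So $3N\cdot\Gamma\ge\delta+\nu+2g(B)-2$. Also $N^2\ge N\cdot\Gamma+\nu+\delta-a$. Now use \eqref{eq:vol}.

(2) The ample bundle $\CW$ defines a rational map $S\dashrightarrow\PP(\CW)$ of degree two. On a blow-up of $S$, the divisor $2N$ dominates the pull-back of the tautological class. Hence $4N^2\ge2\deg\CW$.

(3) Put $A=N-cC$. By \eqref{eq:adj} and Lemma \ref{lem:surface},
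\begin{equation}\label{eq:A}
2A^2+2c-a=A\cdot K_S+A\cdot\Theta\ge-A^2 .
\end{equation}
Thus $N^2=A^2+2c\ge\frac13(a+4c)$, and we use \eqref{eq:vol} again.
\end{proof}

\subsection{The case when $q\ge2$ or $h^2(\CO_X)=0$}

\begin{prop}\label{prop:easy}
If $g(B)\ge2$, then $K_X^3\ge\frac43p+\frac23$. If $g(B)=1$ and $k=0$, then $K_X^3\ge v(p)$.
\end{prop}

\begin{proof}
Let $g(B)\ge2$. As $f_*\omega_{X/B}$ is nef of rank two, $h^1(\CR_1)\le2$. So $p\le\delta-2(g(B)-1)+2\le\delta$, and Lemma \ref{lem:three}(1) applies with $\nu=0$.

Now let $g(B)=1$ and $k=0$, so that $p=\delta=\chi(\omega_X)$. Consider the injection $\Sym^2\CR_1\to\CR_2$.

Suppose that it kills a nonzero quadratic form in the fibre over some $b\in B$. Choose $\CL$ so that $x_0$ does not divide this form at $b$. Then $x_1^2|_S$ vanishes along the fibre over $b$. Lemma \ref{lem:three}(1) applies with $\nu=\frac12$ and gives $K_X^3\ge\frac43p+\frac23$.

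Otherwise $\CL\otimes\CR_1$ is saturated in $\CR_2$, and $\deg\CW=P_2-\delta-2a$. By Lemma \ref{lem:three}(2), the integer $n=P_2-\delta$ satisfies $n\le2K_X^3$. As in \cite{HZ3}, we compare this with Reid's formula \cite{Reid}, which gives $P_2\ge\frac12K_X^3+3\chi(\omega_X)$. We get $n\ge\frac n4+2\delta$. Hence $2K_X^3\ge n\ge\roundup{8p/3}$.
\end{proof}

\subsection{The case when $q=1$ and $h^2(\CO_X)>0$}
Assume that $g(B)=1$, $k\ge1$ and $p\ge3$. Then
$$\CR_1=\CL\oplus\CO_B,\qquad e:=\deg\CL=p-1\ge2.$$
We use the above notation for this $\CL$, so $a=\delta=e$. Let $x_1\in H^0(X,K_X)$ generate the trivial summand. The next proposition is the key step.

\begin{prop}\label{prop:nef}
The divisor $K_X-F$ is nef and big.
\end{prop}

\begin{proof}
Let $c>0$ be the largest real number such that $A=K_X-cF$ is nef, and suppose that $c<1$. The divisor $A$ is $f$-ample and $A\equiv D+(e-c)F$. Hence $A^3>0$, and $A^2\cdot T>0$ for every surface $T\ne G$. Also $A^2\cdot G\ge\frac13(e-2c)>0$ by Lemma \ref{lem:three}(3). Since $A$ is not ample, the Nakai--Moishezon criterion for real divisors \cite{CaP} gives a curve $Y$ with $A\cdot Y=0$. This curve is horizontal and $D\cdot Y<0$, so $Y\subset G$.

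We claim that $Y$ is a section. Let $Y'\subset S$ be a curve dominating $Y$. Then $Y'^2<0$ by the Hodge index theorem, and \eqref{eq:adj} gives
$$(K_S+\Theta)\cdot Y'=(2c-e)\,C\cdot Y'<0 .$$
On the other hand $(K_S+Y')\cdot Y'\ge0$, because $Y'$ dominates $B$. So the coefficient of $Y'$ in $\Theta$ exceeds one. Thus $C_0$ is neither smooth nor nodal at the points of $Y\cap F$. Such points correspond to roots of multiplicity at least three of the quintic $\varphi(0,1,y)$, and there is at most one such root. The claim follows.

In particular, $c=K_X\cdot Y$ is rational. Choose $m\ge4$ such that $mK_X$ is Cartier, so that $mc\in\ZZ$. The sheaf $\CO_X((m+1)K_X)|_Y$ modulo torsion is a line bundle on $Y\cong B$ of degree $n\le(m+1)c$. Since $|(m+1)K_F|$ is free, this line bundle receives a nonzero map from $\CR_{m+1}$. By Lemma \ref{lem:elliptic}(1),
$$mc<n\le mc+c<mc+1,$$
which is impossible for integers. Hence $K_X-F$ is nef. It is big because $(K_X-F)^3\ge e-1>0$.
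\end{proof}

\begin{prop}\label{prop:strict}
We have $K_X^3>\frac43p$.
\end{prop}

\begin{proof}
Lemma \ref{lem:three}(3) with $c=1$ gives $K_X^3\ge\frac43p$. Suppose that equality holds, and put $A=N-C$. By \eqref{eq:vol} and \eqref{eq:A},
$$D_v=0,\qquad A\cdot\Theta=0,\qquad A\cdot K_S=-A^2.$$
A $(-1)$-curve on $S$ is vertical and is not contracted in $X$, so $A$ is positive on it. By Lemma \ref{lem:surface}, $S\to B$ is smooth. Hence $S$ is the normalization of $G$, and $\Theta$ has no vertical component. Outside finitely many points, $X$ is Gorenstein and $G$ is Cartier. So $G$ is regular at the generic points of its vertical curves, and $V$ is a sum of fibres with integer coefficients.

Suppose that $V$ contains the fibre over $b\in B$, and put $F_b=f^*b$. The sheaf
$$\CF=\CO_X(K_X-F_b)/\CO_X(K_X-F_b-G)$$
on $G$ has depth two \cite[Corollary 5.25]{KM}. The section $x_1|_G$ lies in $\CF$ in codimension one, so it is a nonzero global section of $\CF$. But $K_X-G\sim f^*\CL$ and $R^1f_*\CO_X=0$, so $f_*\CF=(\CR_1/\CL)(-b)=\CO_B(-b)$. This is a contradiction.

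Thus $V=0$ and $N\equiv\Gamma$. Then $K_S\cdot\Gamma=-N^2<0$ with $\Gamma$ nef, so $S$ is a $\PP^1$-bundle. The involution $z\mapsto-z$ of the generic fibre acts biregularly on the canonical model $X$ and preserves $G$. It therefore acts on $S$, nontrivially on the general fibre, and it fixes $\Gamma$ pointwise. Its fixed locus is smooth, so it contains a second section $\Gamma'$ disjoint from $\Gamma$. Then $N\cdot\Gamma'=0$, contradicting the ampleness of $K_X$.
\end{proof}

To reach $v(p)$ we need the following fact, which is also contained in \cite[Theorem 3.2]{CCZ}. We denote multiplier ideals by $\mathcal J$.

\begin{lemma}\label{lem:mult}
Some section of $\CO_F(2K_F)\otimes\mathcal J(F,\frac23C_0)$ is not divisible by $x_0$.
\end{lemma}

\begin{proof}
Change $y$ so that $y=0$ is a root of $\varphi(0,1,y)$ of maximal multiplicity. We show that $y$ is such a section. Away from the corresponding point, $C_0$ is smooth or nodal, so the multiplier ideal is trivial by inversion of adjunction.

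Near that point put $x_1=1$ and $x=x_0$. We must check that
\begin{equation}\label{eq:val}
\alpha(w)+w(y)-\tfrac23w(x)-\tfrac12w(\varphi)>0
\end{equation}
for each divisorial valuation $w$ centred at the origin of the $(x,y)$-plane, where $\alpha(w)$ is its log discrepancy. As $F$ has Du Val singularities, $\alpha(w)>\frac12w(\varphi)$. So we may assume that $w(x):w(y)=s:t$ with $s,t$ coprime and $2s>3t$. In particular $s\ge2$.

Let $E$ be the exceptional curve of the weighted blow-up with weights $(s,t)$. Since $\varphi(0,y)$ has order at most five, $\mathrm{ord}_E\varphi\le5t$. So for $\mathrm{ord}_E$ the left side of \eqref{eq:val} is at least $\frac s3-\frac t2>0$. The centre of $w$ meets the open torus orbit of $E$. The strict transform $\Phi$ of $\{\varphi=0\}$ meets this orbit with total multiplicity at most $\rounddown{5/s}\le2$. Hence $E+\frac12\Phi$ is log canonical along the orbit, and \eqref{eq:val} follows for $w$.
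\end{proof}

\begin{prop}\label{prop:refined}
If $p\ge4$, then $K_X^3\ge v(p)$.
\end{prop}

\begin{proof}
Let $j=\rounddown{(2e+1)/3}\ge2$, and take $\pi$ to be a log resolution of $(X,D)$. Consider
$$
\CF=f'_*\CO_{X'}\left(K_{X'}+\roundup{L-\tfrac23\pi^*D}\right)\subset\CR_2 .
$$
By Proposition \ref{prop:nef}, the divisor
$$L-\tfrac23\pi^*D-jF'\equiv\tfrac13(L-F')+\left(\tfrac{2e+1}3-j\right)F'$$
is nef and big. The vanishing theorem therefore gives $\mu_{\min}(\CF)>j$. The image of $\CF$ in $\CW$ is nonzero by Lemma \ref{lem:mult}.

If this image has rank two, then $\deg\CW\ge2j+1\ge j+3$. If it has rank one, its saturation has degree at least $j+1$. The quotient line bundle then has degree at least two, because $\mu_{\min}(\CR_2)>1$ by Lemma \ref{lem:elliptic}(1). In both cases $\deg\CW\ge j+3=\roundup{2p/3}+2$. By Lemma \ref{lem:three}(2), $K_X^3\ge p+\frac12\roundup{2p/3}=v(p)$.
\end{proof}

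\subsection{Proof of Theorem \ref{thm:12}}
We have $v(3)=4$ and $v(p)\le\frac43p+\frac13$. So the theorem follows from Propositions \ref{prop:easy}, \ref{prop:strict} and \ref{prop:refined}. \qed

\section{Irregular $3$-folds fibred by $(2,3)$-surfaces}\label{sec:23}

In this section $q(X)=1$, $p=3$, and $F$ is a $(2,3)$-surface. By \cite{Hor}, $F$ is a double plane $\{z^2=\varphi_8(x_0,x_1,x_2)\}\subset\PP(1,1,1,4)$, and $q(F)=0$. For $m\le3$ we have $H^0(F,mK_F)=\Sym^mH^0(F,K_F)$.

\begin{prop}\label{prop:23a}
If $\delta=1$, then $K_X^3>4$.
\end{prop}

\begin{proof}
We have $\CR_1=\CL\oplus\CE$ with $\deg\CL=1$ and $\CE=\CO_B^{\oplus2}$. Let $D\equiv K_X-F$ be the divisor of the section $x_0$ given by $\CL$. Let $\CQ_m$ be the quotient of the saturation of $\Sym^m\CR_1$ in $\CR_m$ by the saturated subsheaf of multiples of $x_0$. Then $\CQ_m$ contains $\Sym^m\CE$ and has the same rank, and $\CQ_m\CQ_n\subset\CQ_{m+n}$. For $m\le3$, $\CQ_m$ is a quotient of $\CR_m$.

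The bundle $\CQ_2$ is ample and generically generated by global sections, so $\mu_{\min}(\CQ_2)\ge1$. The saturation of $\CL\otimes\CR_1$ also has $\mu_{\min}\ge1$. Hence $\mu_{\min}(\CR_2)\ge1$, and $A=K_X-\frac12F$ is nef by Lemma \ref{lem:elliptic}(2). We compute
$$A^3=A^2\cdot D+1,\qquad K_X^3=A^2\cdot D+4 .$$

Suppose that $K_X^3=4$. Then $A^2\cdot G=0$ for a horizontal component $G$ of $D$. Sections of $\CQ_m$ restrict injectively to $G$. So a semistable subbundle of $\CQ_m$ of slope $\mu$ makes $mK_X-\mu F$ pseudo-effective on a resolution of $G$. Intersecting with $A$, we obtain
\begin{equation}\label{eq:mumax}
\mu_{\max}(\CQ_m)\le m/2 .
\end{equation}
In particular, $\CQ_2$ is semistable of degree three.

The kernel $\CK$ of $\Sym^2\CQ_2\to\CQ_4$ is a line bundle, which defines a conic bundle in $\PP(\CQ_2)$. By \eqref{eq:mumax}, $\deg\CK\ge12-10=2$. Comparing degrees, the injection $\CK\otimes\CQ_2^\vee\to\CQ_2$ is an isomorphism. So the conic bundle is smooth. Therefore $\CQ_2=(\Sym^2\CE')(J)$, where $J$ is a divisor on $B$ and $\CE'$ has the same generic fibre as $\CE$.

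After twisting, we may assume that $\CE\subset\CE'$ and that $\CE\not\subset\CE'(-b)$ for all $b\in B$. Then $J\ge0$ and $\deg\CE'+\deg J=1$. The bundle $\CE'$ is semistable and has $h^0\ge2$, so its degree is not one. Hence $\CE'=\CE$ and $J$ is a point $b$.

Now $\CQ_6$ contains $(\Sym^6\CE)(3b)$, and by \eqref{eq:mumax} they are equal. Squares of local sections of $\CQ_3$ lie in $\CQ_6$, so $\CQ_3\subset(\Sym^3\CE)(b)$. Thus $\mu_{\min}(\CR_3)\le1$. This contradicts Lemma \ref{lem:elliptic}(1) for $m=2$ and $c=\frac12$.
\end{proof}

\begin{prop}\label{prop:23b}
If $\delta=0$, then $|K_X|$ has a fixed component.
\end{prop}

\begin{proof}
Let $dt$ be a nonzero $1$-form pulled back from $B$. By Lemma \ref{lem:elliptic}(3), there are $2$-forms $\eta_0,\eta_1,\eta_2$ on $X'$ such that the $x_i=\eta_i\wedge dt$ form a basis of $H^0(X,K_X)$. Since $q(F)=0$, $2$-forms restrict injectively to $F'$. So the involution $\iota\colon z\mapsto-z$ acts by $-1$ on the $\eta_i$ and on the $x_i$. The sections $\theta_{ij}=x_i\eta_j-x_j\eta_i$ satisfy $\theta_{ij}\wedge dt=0$. Along $F'$ they may therefore be viewed as $\iota$-invariant sections of $\Omega^1_{F'}\otimes\omega_{F'}$.

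We claim that any two invariant sections $\theta,\theta'$ are linearly dependent. Their wedge product is an invariant element of $H^0(3K_F)=\Sym^3H^0(K_F)$, so it is zero. If they were independent, then $\theta'=(\rho_1/\rho_2)\theta$ for coprime forms $\rho_1,\rho_2$ on $\PP^2$ of some degree $n\ge1$. Then $x_0^{n-1}\theta/\rho_2$ would be a nonzero $1$-form, regular outside finitely many points of $F$. It would extend to $F'$, contradicting $q(F)=0$.

The relation $x_0\theta_{12}+x_1\theta_{20}+x_2\theta_{01}=0$ now forces all $\theta_{ij}$ to vanish. So $\eta_i/x_i$ is a nonzero rational vector field, independent of $i$. It is regular on the smooth locus of $X$ away from the base locus of $|K_X|$. If there were no fixed component, it would be a global vector field on $X$. This is impossible, since $\mathrm{Aut}(X)$ is finite.
\end{proof}

\section{The remaining irregular $3$-folds}\label{sec:rest}

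\begin{theorem}\label{thm:rest}
Suppose that $p\ge3$ and that the general Albanese fibre of $X$ is not a $(1,2)$-surface. Then $K_X^3\ge v(p)$ and $K_X^3>\frac43p$.
\end{theorem}

We argue by contradiction. Throughout this section we assume that
\begin{equation}\label{eq:contra}
K_X^3<\tfrac{4p+1}3,\qquad K_X^3\le4\ \text{ if }p=3,\qquad K_X^3<\tfrac{11}2\ \text{ if }p=4 .
\end{equation}
By Theorem \ref{thm:known} and Lemma \ref{lem:elliptic}(3), one of the following holds:
\begin{itemize}
\item[(I)] $q(X)=1$, $\chi(\omega_X)\le\delta\le\frac23p$ and $k\ge1$;
\item[(II)] $q(X)=2$, $X$ has Albanese dimension two, $p=3$ and $\chi(\omega_X)\le1$.
\end{itemize}

We use two elementary remarks in case (I). First, if $p_g(F)\ge2$, then $K_F^2\ge2$. By the Hodge index theorem and parity, every moving curve on $F$ then has canonical degree at least two.

Second, let $M_F$ be a free and big divisor on $F'$ with $M_F\le L|_{F'}$. Then $M_F^2\ge2$, and by adjunction its general member has genus
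\begin{equation}\label{eq:genus}
g\ge M_F^2+1\ge3 .
\end{equation}
If $g=3$, then $L\cdot M_F=M_F^2=2$. In that case $F$ is a $(2,3)$-surface by the Hodge index theorem and (S1).

\begin{lemma}\label{lem:delta}
In case {\rm(I)}, if $p=3$, then $\delta\le1$ and $k\ge2$.
\end{lemma}

\begin{proof}
Suppose that $\delta=2$ and $k=1$. Let $\CE\subset\CA$ be the maximal destabilizing subbundle, of rank $r$ and slope $\mu$. Since $p_g(F)\ge r+1$, we have $K_F^2\ge\max\{2,2r-2\}>r-1$. Put $M_F=M_\CE|_{F'}$. We have
$$L\cdot M_F+M_F^2\ge2r-2.$$
This is trivial if $r=1$. If $M_F$ is composed with a pencil, it follows from the first remark above. Otherwise $r\ge3$, and $L\cdot M_F\ge M_F^2\ge2r-4$ by Clifford's theorem.

Choose $0<c<\mu$ such that $A=L-cF'$ is nef, and put $H=M_\CE-\mu F'$. Then $H$ is nef and $A-H-(\mu-c)F'$ is effective. Hence
$$A^3\ge(\mu-c)(A^2+A\cdot H+H^2)\cdot F'\ge(\mu-c)(K_F^2+2r-2).$$
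As $K_X^3=A^3+3cK_F^2$ and $K_F^2>r-1$, we get $K_X^3>\mu(K_F^2+2r-2)$.

If $\CE=\CA$, then $\mu=\frac2r$ and so $K_X^3>4$. Otherwise $\mu=\frac1r$ and $\CA/\CE$ has rank greater than $r$. Then $p_g(F)\ge2r+2$, so $K_F^2\ge4r$, and again $K_X^3>4$. Both contradict \eqref{eq:contra}.
\end{proof}

In particular, $\chi(\omega_X)\le1$ whenever $p=3$.

\subsection{The case when $\dim\Sigma=3$}
Here $p\ge4$, so we are in case (I). A general $S\in|M|$ is fibred over $B$ in curves of genus $g\ge3$, by \eqref{eq:genus}. By (S2) and Lemma \ref{lem:S},
$$4K_X^3\ge K_{S_0}^2\ge\tfrac83(4p-6-\delta).$$
If $p=4$, then $\delta\le2$, so the integer $K_{S_0}^2$ is at least $22$ and $K_X^3\ge\frac{11}2$. If $p\ge5$, then $K_X^3\ge\frac{20}9p-4\ge\frac{4p+1}3$. Both contradict \eqref{eq:contra}.

\subsection{The case when $\dim\Sigma=2$}
Let $C$ be a general fibre of $\psi$, let $S=\psi^*H'$, and put $d=H'^2$. Then $M^2\equiv dC$ and $d\ge p-2$. If $d=p-2$, then $\Sigma'$ is birational to a surface of minimal degree, and both $\Sigma'$ and $H'$ are rational.

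\smallskip
\textbf{Case 1}: the Albanese map contracts $C$. Then it factors through $\Sigma'$, so $d\ge p-1$. We have $L\cdot C\ge2$. In case (I) this holds because $C$ moves in $F'$ and $p_g(F)\ge2$. In case (II), $C$ is a general Albanese fibre, and $L\cdot C=2g(C)-2$ as one sees on a minimal model. Hence
$$K_X^3=L\cdot M^2+L\cdot M\cdot Z+L^2\cdot Z\ge L\cdot M^2\ge2p-2 .$$
By \eqref{eq:contra}, $p=3$ and $L\cdot M\cdot Z=0$.

Since $Z\cdot C>0$, some component $E$ of $Z$ dominates $\Sigma'$. Then $M|_E$ is nef and big and $L\cdot M\cdot E=0$, so $L|_E\equiv0$. Thus $\pi(E)$ is a point, and the Albanese map contracts $E$ to a point. This is absurd, because $E$ dominates $\Sigma'$.

\smallskip
\textbf{Case 2}: $C$ is not contracted, and $h:=g(H')\ge1$. Then $d\ge p-1$, $q(S)>h$, and $S$ has maximal Albanese dimension. We first argue as in \cite[Lemma 3.9]{HZ}. Since $K_S\ge2M|_S$, the nef bundle $\psi_*\omega_{S/H'}$ contains a line bundle of degree $2d-2(h-1)$. By (S2),
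$$K_{S_0}^2\ge8(g(C)-1)(h-1)+8d-8(h-1)\ge8d .$$
So $K_X^3\ge2p-2$. By \eqref{eq:contra}, $p=3$ and $4K_X^3=K_{S_0}^2=16$. Now Lemma \ref{lem:S}(1) and (3) give $\chi(\CO_S)=P_2-\chi(\omega_X)\ge5$. This contradicts (S3).

\smallskip
\textbf{Case 3}: $C$ is not contracted, and $H'$ is rational. By Lemma \ref{lem:S},
$$\chi(\CO_S)\ge3p-3-\chi(\omega_X).$$
In case (II), $S$ has maximal Albanese dimension. Otherwise $M$ would be trivial on a general Albanese fibre, and that fibre would be $C$. So $K_{S_0}^2\ge20$ by (S3), a contradiction.

In case (I), $F'$ dominates $\Sigma$. As $g(C)\ge2$, we have $C\cdot F'\ge2$ and $M^2\cdot F'\ge2p-4$. By \eqref{eq:genus}, the fibres of $S\to B$ have genus $g\ge2p-3$. By (S2),
\begin{equation}\label{eq:slope}
K_X^3\ge\tfrac14K_{S_0}^2\ge\left(1-\tfrac1g\right)(3p-3-\delta).
\end{equation}
For $p=4$ this is at least $\frac{28}5$, and for $p\ge5$ it is at least $2p-\frac{18}7$. Both contradict \eqref{eq:contra}. So $p=3$ and $\delta\le1$.

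If $\delta=0$, then \eqref{eq:slope} forces $g=3$ and $4K_X^3=K_{S_0}^2$. So $F$ is a $(2,3)$-surface, and $|K_X|$ has no fixed component by Lemma \ref{lem:S}(3). This contradicts Proposition \ref{prop:23b}.

Suppose that $\delta=1$. Put $\CE=\CA\oplus\CO_B^{\oplus2}$ and $\widetilde M=M_\CE$. This divisor is nef, it is big on $F'$, and $\widetilde M-\mu(\CA)F'$ is pseudo-effective. Hence it is big.

We claim that $h^0(X',2\widetilde M)\ge7$. The space $H^0(2\widetilde M)$ contains the $6$-dimensional space $\Sym^2H^0(K_X)$, whose restriction to $C$ is $1$-dimensional. For each $P\in\Pic^0(B)$, a section of $\CA\otimes P$ gives a nonzero section $s_P$ of $\widetilde M+f'^*P$. Take $C$ very general. Since $C$ dominates $B$, the divisors of the $s_P|_C$ lie in infinitely many linear equivalence classes. So they cannot all be bounded by one effective divisor, and some product $s_Ps_{-P}$ lies outside $\Sym^2H^0(K_X)$. This proves the claim. By vanishing, $\chi(K_{X'}+\widetilde M)\ge7$.

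Make an \'etale base change of $B$ of large degree $n$, so that $\CE$ becomes globally generated. Then $\widetilde M$ becomes free. A general member $\widetilde S$ has
$$\chi(\CO_{\widetilde S})=n\left(\chi(K_{X'}+\widetilde M)-\chi(\omega_X)\right)\ge6n .$$
Let $\tilde g$ be the genus of its fibres over the base curve. Lemma \ref{lem:ext} and (S2) give $4nK_X^3\ge(4-4/\tilde g)\,6n$. By \eqref{eq:contra} and \eqref{eq:genus}, $\tilde g=3$ and $F$ is a $(2,3)$-surface. This contradicts Proposition \ref{prop:23a}.

\subsection{The case when $\dim\Sigma=1$}
By Theorem \ref{thm:known}(3) we are in case (I). If $\Sigma'$ were irrational, then $\psi=f'$. The sections of $\CR_1$ would generate a subsheaf of rank one containing a trivial subbundle, which gives $p=1$. So $\Sigma'=\PP^1$ and $M\sim(p-1)S$, where $S$ is a general fibre of $\psi$. The surface $S$ dominates $B$, so it is irregular.

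Let $\sigma\colon S\to S_0$ be the contraction to the minimal model, and put $N=L|_S$. By Lemma \ref{lem:ext}, $N-\frac{p-1}p\sigma^*K_{S_0}$ is pseudo-effective. Hence
\begin{equation}\label{eq:pencil}
K_X^3\ge(p-1)N^2\ge\frac{(p-1)^3}{p^2}K_{S_0}^2 .
\end{equation}

Consider the $k$-dimensional space of $2$-forms from Lemma \ref{lem:elliptic}(3). The kernel of its restriction to a smooth fibre of $\psi$ does not depend on the fibre.

Suppose that this kernel is zero. By conjugation, the sections of $R^2\psi_*\CO_{X'}=(\psi_*\omega_{X'/\PP^1})^\vee$ span a subspace of dimension at least $k$ in a general fibre. This bundle has a summand of negative degree, because $p>0$. So $p_g(S)\ge k+1$, and $K_{S_0}^2\ge2k+2$ by (S1). Now \eqref{eq:pencil} contradicts \eqref{eq:contra}, where we use $k\ge2$ if $p=3$.

So there is a $2$-form $\eta$ with $\eta|_S=0$ and $\eta|_{F'}\ne0$. Along $S$ write $\eta=\beta\wedge dx$, where $x$ is a coordinate on $\PP^1$ and $\beta\in H^0(S,\Omega^1_S)$. The form $\beta$ is nonzero on $S\cap F'$. So $S$ has maximal Albanese dimension, and $K_{S_0}^2\ge4$ by (S3). By \eqref{eq:pencil} and \eqref{eq:contra}, $p=3$ and $K_{S_0}^2=4$.

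By (S3), the Albanese map $u\colon S\to\mathrm{Alb}(S)$ has degree two and $\sigma^*K_{S_0}\equiv u^*\Lambda$, with $\Lambda$ ample and $\Lambda^2=2$. Let $\xi$ be the class of $\sqrt{-1}\,\beta\wedge\bar\beta$ on $\mathrm{Alb}(S)$. It is semipositive and $\xi^2=0$, so $\Lambda-\xi/(\Lambda\cdot\xi)$ is semipositive.

The $\pi$-exceptional divisors are uniruled \cite{HM}, so $\eta$ vanishes on them. Hence $\beta$ vanishes on their intersections with $S$. These curves support $K_S-N$, so
$$N\cdot u^*\xi=K_S\cdot u^*\xi=2\Lambda\cdot\xi .$$
The pseudo-effective class $\Pi=N-\frac23u^*\Lambda$ therefore satisfies
$$\Pi\cdot u^*\Lambda\ge\frac{\Pi\cdot u^*\xi}{\Lambda\cdot\xi}=\frac23 .$$
Thus $N^2\ge\frac23N\cdot u^*\Lambda\ge\frac23\left(\frac83+\frac23\right)=\frac{20}9$. By \eqref{eq:pencil}, $K_X^3\ge\frac{40}9>4$, a contradiction. This completes the proof of Theorem \ref{thm:rest}. \qed

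\section{Examples}\label{sec:examples}

In this section $B$ is an elliptic curve with origin $o$. For a variety over $B$, we write $F$ for the class of a fibre and $F_b$ for the fibre over $b$.

\subsection{$3$-folds with $\vol=v(p)$}\label{ex:sharp}
These are simple fibrations in the sense of Coughlan and Pignatelli \cite{CP}. For $3\mid p$, examples already appear in \cite[Remark 3.6]{HZ1}.

Let $p\ge3$, and put $a_0=\roundup{p/2}$, $a_1=\rounddown{p/2}$ and $n=\roundup{2p/3}$. Consider the $\PP(1,1,2,5)$-bundle over $B$ whose coordinates $x_0,x_1,y,z$ span the line bundles $\CO_B(a_0o)$, $\CO_B(a_1o)$, $\CO_B(no)$ and $\CO_B((p+n)o)$. Its tautological class $H$ is ample, and its canonical class is $-9H+2(p+n)F_o$. Let $X\in|10H-2(p+n)F_o|$ be given by
$$z^2=\gamma\,y^5+\gamma_0x_0^{10}+\gamma_1x_1^{10}.$$
Here $\gamma$ is a section of $\CO_B((3n-2p)o)$ and $\gamma_i$ is a section of $\CO_B((10a_i-2p-2n)o)$. These degrees are nonnegative and the last two are even. So we can choose the three sections with simple and pairwise disjoint zeros.

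Then $X$ is smooth except for one point of type $\frac12(1,1,1)$ over each zero of $\gamma$, and $K_X=H$. Its fibres are $(1,2)$-surfaces, so $q(X)=1$, and $p_g(X)=a_0+a_1=p$. The coordinate $y$ vanishes nowhere on the section $\Gamma=\{x_0=x_1=0\}$. Hence
$$K_X^3-p=K_X\cdot(K_X-a_0F)\cdot(K_X-a_1F)=K_X\cdot\Gamma=\tfrac n2 ,$$
that is, $K_X^3=v(p)$.

\subsection{A $3$-fold with $p_g=1$ and $\vol=1$}\label{ex:one}
The fibres of this example are Kunev surfaces, that is, bidouble covers of $\PP^2$ branched along two cubics and a line; see \cite{Cat}. We fix the cubics and move the line.

Consider the Heisenberg group in $\mathrm{SL}_3(\CC)$, generated by the cyclic permutation of the coordinates $u_0,u_1,u_2$ and by $\mathrm{diag}(1,\zeta,\zeta^2)$, where $\zeta=e^{2\pi i/3}$. Let $\mathsf G\cong(\ZZ/3)^2$ be its image in $\mathrm{PGL}_3(\CC)$. Let $C_1$ and $C_2$ be general members of the pencil spanned by the invariant cubic forms $\sum u_i^3$ and $u_0u_1u_2$. Let $E$ be the Fermat cubic in the dual plane. The group $\mathsf G$ acts on $E$ by translations.

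The incidence divisor $I\subset\PP^2\times E$ is smooth, ample and $\mathsf G$-invariant, and $I^3=9$. The nine base points of the pencil form the orbit of $(0:1:-1)$, and their dual lines meet $E$ transversally. By Bertini's theorem, the divisors $C_1\times E$, $C_2\times E$ and $I$ have simple normal crossings.

Let $B\to E/\mathsf G$ be a connected \'etale double cover, and let $Y\to B$ be the pull-back of the $\PP^2$-bundle $(\PP^2\times E)/\mathsf G$. The three divisors induce divisors $\Delta_1,\Delta_2,\Delta_3$ on $Y$. Since the cubic forms are invariant under a subgroup of $\mathrm{SL}_3(\CC)$, we have $\Delta_1\sim\Delta_2\sim-K_Y$. The divisor $\Delta_3$ is ample, has degree one on the fibres, and satisfies $\Delta_3^3=2$. From $\Delta_1^3=0$ we get $\Delta_1\equiv3\Delta_3-2F$. Hence $\Delta_1+\Delta_3\sim\Delta_2+\Delta_3\sim2T$ for some divisor $T$ of degree two on the fibres.

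These data define a $(\ZZ/2)^2$-cover $\varpi\colon X_1\to Y$ branched along the $\Delta_i$, with
$$\varpi_*\CO_{X_1}=\CO_Y\oplus\CO_Y(-T)^{\oplus2}\oplus\omega_Y .$$
Its only singularities are points of type $\frac12(1,1,1)$ over $\Delta_1\cap\Delta_2\cap\Delta_3$. Moreover $2K_{X_1}\sim\varpi^*\Delta_3$ is ample, so $K_{X_1}^3=4\cdot2/8=1$. The sheaf $\CO_Y(-T)$ has no cohomology. Hence
$$q(X_1)=h^1(\CO_Y)+h^1(\omega_Y)=1,\qquad p_g(X_1)=h^3(\CO_Y)+h^3(\omega_Y)=1 .$$

\subsection{A $3$-fold with $p_g=2$ and $\vol=\frac52$}\label{ex:two}
Let $e_1,e_2,e_3$ be the nonzero $2$-torsion points of $B$, and let $s_j$ be a section of $\CO_B(e_j)$ vanishing at $e_j$. Choose isomorphisms $\CO_B(2e_j)\cong\CO_B(2o)$ such that $s_1^2+s_2^2=s_3^2$. Consider
$$\PP=\PP_B\big(\CO_B(e_1)\oplus\CO_B(e_2)\oplus\CO_B(e_3)\oplus\CO_B(2o)\big).$$
Its tautological class $H$ is ample, $H^4=5$, and $K_\PP\sim-4H+5F_o$. Let $y_j\in H^0(H-F_{e_j})$ and $y\in H^0(H-2F_o)$ be the coordinates. Put $t_j=s_jy_j\in H^0(H)$ and
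$$W=\{t_1^2+t_2^2=t_3^2\}\in|2H| .$$
The equation of $W$ can be written as $s_1^2(y_1^2-y_3^2)+s_2^2(y_2^2-y_3^2)=0$. Therefore
$$\rho=\frac{y_1^2-y_3^2}{s_2^2}=\frac{y_3^2-y_2^2}{s_1^2}$$
is a regular section of $2H-4F_o$ on $W$. Define
$$\Delta=\{y(y^4-\rho^2)=0\}\in\big|(5H-10F_o)|_W\big| .$$

The $3$-fold $W$ is normal, with singular locus $\{t_1=t_2=t_3=0\}$. This locus consists of the section $\Gamma=\{y_1=y_2=y_3=0\}$ and of one line $\ell_j$ in each fibre $F_{e_j}$. On the smooth locus $W^\circ$, the $t_j$ define a morphism onto a conic. A fibre $T$ of this morphism moves in a pencil and satisfies $2T\sim H$. Thus $\Delta\sim2(5T-5F_o)$ on $W^\circ$. Let $\varpi\colon X_2\to W$ be the normalization of $W$ in the corresponding double cover of $W^\circ$. Then
$$K_{X_2}\sim\varpi^*(-2H+5F_o+5T-5F_o)\sim\varpi^*T .$$

We check that $X_2$ has canonical singularities. On $W^\circ$, the divisor $\Delta$ is smooth outside the curve $\{y=\rho=0\}$. Along this curve $y_1^2=y_2^2=y_3^2\ne0$, and $y$, $\rho$ and a parameter on $B$ are local coordinates on $W$. So there $X_2$ is $\{z^2=y(y^4-\rho^2)\}$, the product of a $D_6$ singularity and a line.

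Near the singular locus of $W$, write $t_3-t_1=\alpha^2$, $t_3+t_1=\beta^2$ and $t_2=\alpha\beta$. The cover is obtained by adjoining $\alpha\sqrt\phi$, where $\phi$ is a local equation of $\Delta$. Away from the three points $\Gamma\cap\ell_j$, the $3$-fold $W$ is here the product of an $A_1$ singularity and a line. The divisor $\Delta$ misses $\Gamma$ and meets each $\ell_j$ transversally in five points. This gives three cases.
\begin{itemize}
\item Over the fifteen points of $\Delta\cap\bigcup\ell_j$, $X_2$ is $\CC^3/\pm1$ with coordinates $\alpha,\beta,\sqrt\phi$.
\item Over $\Gamma\cap\ell_2$, $X_2$ is the ordinary double point $\alpha\beta=s_2y_2$. The other two points $\Gamma\cap\ell_j$ are symmetric to this one.
\item Over all other singular points of $W$, $X_2$ is smooth.
\end{itemize}

Thus $X_2$ is canonical and $2K_{X_2}\sim\varpi^*H$ is ample. We get $8K_{X_2}^3=2\cdot2H^4=20$, so $K_{X_2}^3=\frac52$. The general fibre over $B$ is a $(1,2)$-surface, so $q(X_2)=1$. The pencil $|T|$ gives $p_g(X_2)\ge2$. Since $K_{X_2}^3<4$, Theorem \ref{thm:12} gives $p_g(X_2)=2$.

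\section{Proof of main theorems}

The invariants involved are birational, so we may pass freely between a smooth $3$-fold and its canonical model.

\subsection{Proof of Theorem \ref{thm:main1}}
The inequality is given by Theorem \ref{thm:12} if the general Albanese fibre is a $(1,2)$-surface, and by Theorem \ref{thm:rest} otherwise. The examples in \S\ref{ex:sharp} attain it. \qed

\subsection{Proof of Theorem \ref{thm:main2}}
Take resolutions of the $3$-folds constructed in \S\ref{ex:one} and \S\ref{ex:two}. \qed

\subsection{Proof of Theorem \ref{thm:main3}}
By Theorem \ref{thm:rest}, the general Albanese fibre is a $(1,2)$-surface. Theorem \ref{thm:12} then gives $q(X)=1$ and $h^2(X,\CO_X)=0$. Hence $\chi(\omega_X)=p_g(X)$, and \cite[Theorem 1.3]{HZ2} applies. \qed

\begin{thebibliography}{99}

\bibitem{BPS} M.~\'A. Barja, R.~Pardini and L.~Stoppino, \emph{Surfaces on the Severi line}, J. Math. Pures Appl. \textbf{105} (2016), 734--743.

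\bibitem{CaP} F.~Campana and T.~Peternell, \emph{Algebraicity of the ample cone of projective varieties}, J. Reine Angew. Math. \textbf{407} (1990), 160--166.

\bibitem{Cat} F.~Catanese, \emph{Surfaces with $K^2=p_g=1$ and their period mapping}, Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math. 732, Springer, 1979, 1--29.

\bibitem{CCZ} F.~Catanese, M.~Chen and D.-Q. Zhang, \emph{The Noether inequality for smooth minimal $3$-folds}, Math. Res. Lett. \textbf{13} (2006), 653--666.

\bibitem{CCJ} J.~A. Chen, M.~Chen and C.~Jiang, \emph{The Noether inequality for algebraic $3$-folds}, with an appendix by J.~Koll\'ar, Duke Math. J. \textbf{169} (2020), 1603--1645; addendum, 2199--2204.

\bibitem{CHJ} M.~Chen, Y.~Hu and C.~Jiang, \emph{The Noether inequality for threefolds and three moduli spaces with minimal volumes}, arXiv:2407.01276.

\bibitem{CP} S.~Coughlan and R.~Pignatelli, \emph{Simple fibrations in $(1,2)$-surfaces}, Forum Math. Sigma \textbf{11} (2023), e43.

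\bibitem{Deb} O.~Debarre, \emph{In\'egalit\'es num\'eriques pour les surfaces de type g\'en\'eral}, Bull. Soc. Math. France \textbf{110} (1982), 319--346.

\bibitem{Fuj} T.~Fujita, \emph{On K\"ahler fiber spaces over curves}, J. Math. Soc. Japan \textbf{30} (1978), 779--794.

\bibitem{HM} C.~D. Hacon and J.~McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. \textbf{138} (2007), 119--136.

\bibitem{Hor} E.~Horikawa, \emph{Algebraic surfaces of general type with small $c_1^2$}, I, Ann. of Math. \textbf{104} (1976), 357--387; II, Invent. Math. \textbf{37} (1976), 121--155.

\bibitem{HZ1} Y.~Hu and T.~Zhang, \emph{Fibered varieties over curves with low slope and sharp bounds in dimension three}, J. Algebraic Geom. \textbf{30} (2021), 57--95.

\bibitem{HZ2} Y.~Hu and T.~Zhang, \emph{Noether--Severi inequality and equality for irregular threefolds of general type}, arXiv:2010.10722.

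\bibitem{HZ3} Y.~Hu and T.~Zhang, \emph{Algebraic threefolds of general type with small volume}, arXiv:2204.02222.

\bibitem{HZ} Y.~Hu and T.~Zhang, \emph{Noether inequality for irregular threefolds of general type}, arXiv:2402.17468.

\bibitem{Jia} Z.~Jiang, \emph{On Severi type inequalities}, arXiv:1901.11207.

\bibitem{Kob} M.~Kobayashi, \emph{On Noether's inequality for threefolds}, J. Math. Soc. Japan \textbf{44} (1992), 145--156.

\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem{LZ} X.~Lu and K.~Zuo, \emph{On Severi type inequalities for irregular surfaces}, Int. Math. Res. Not. (2019), 231--248.

\bibitem{Miy} Y.~Miyaoka, \emph{The Chern classes and Kodaira dimension of a minimal variety}, Adv. Stud. Pure Math. \textbf{10} (1987), 449--476.

\bibitem{Par} R.~Pardini, \emph{The Severi inequality $K^2\ge4\chi$ for surfaces of maximal Albanese dimension}, Invent. Math. \textbf{159} (2005), 669--672.

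\bibitem{Reid} M.~Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. \textbf{46}, Part 1 (1987), 345--414.

\bibitem{Xiao} G.~Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. \textbf{276} (1987), 449--466.

\end{thebibliography}

\end{document}
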